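\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rsum}{\sideset{}{^*}\sum}
\numberwithin{equation}{section}

\begin{document}
\title[Motivic zeta functions of Schoen threefolds]{Motivic zeta functions of Schoen's Calabi--Yau threefolds, and the monodromy property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the global monodromy property of Halle and Nicaise for the projective Calabi--Yau threefolds over $\C((t))$ that are small resolutions of a fiber product of two rational elliptic surfaces. No condition is imposed on the reduction at $t=0$, and the motivic zeta function can have several poles. Each pole gives a monodromy eigenvalue on $H^3$. For convergent families, it is minus the leading exponent of a period of the volume form. The proof computes the zeta function from N\'eron models along the tree spanned by the singular fibers. We classify the vertices of this tree that carry no period, and we use projectivity to show that they contribute no pole.
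\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth, proper, geometrically connected variety over $K=\C((t))$ with a gauge form $\omega$. The motivic zeta function $Z_X(T)$ is the generating series of the motivic volumes of $(X,\omega)$ over the fields $\C((t^{1/d}))$. It is a rational function over the localized Grothendieck ring $\M$ of complex varieties, with denominators $1-\LL^aT^b$. Following Halle and Nicaise \cite[\S2.5]{HN1}, we say that $X$ has the \emph{global monodromy property} if these denominators can be chosen so that each $\exp(2\pi i a/b)$ is a monodromy eigenvalue on the cohomology of $X$. This is the counterpart, for degenerating varieties, of the monodromy conjecture of Igusa, Denef and Loeser \cite{DL}.

Halle and Nicaise proved the property for abelian varieties and asked for which other varieties it holds. In \cite{HN2} they showed that the largest pole always gives an eigenvalue, and that there is no other pole if $X$ has an equivariant Kulikov model. Further results concern Kummer surfaces \cite{Ov}, K3 surfaces with a model without triple points \cite{Ja}, and Hilbert schemes and birational invariance (see \cite{LN}). The difficulty lies in the poles other than the largest one. For these, one has to explain why a candidate pole cancels whenever cohomology does not detect it.

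In this paper we do so for the Calabi--Yau threefolds of Schoen \cite{Sc}. Let $S$ and $S'$ be rational elliptic surfaces with section over $\PP^1_K$, and assume that over each point where both fibers are singular, both are multiplicative. The fiber product $S\times_{\PP^1}S'$ then has only nodes. A \emph{Schoen threefold} is a small resolution of it that is projective over $K$. This class contains the smooth fiber products, which have $h^{1,1}=h^{2,1}=19$, the banana manifolds \cite{Br}, and many rigid threefolds. Our main result (Theorem \ref{thm-main}) is the following.

\medskip
\noindent\emph{Every Schoen threefold over $\C((t))$ has the global monodromy property, with eigenvalues on $H^3$. If the threefold is defined by convergent Laurent series, then for each pole $s$ of $Z_X(\LL^{-s})$ there is a period of $\omega$ whose leading term is a non-zero multiple of $t^{-s}(\log t)^k$, for some $k\geq 0$.}
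\medskip

We make no assumption on the way in which $S$ and $S'$ degenerate or their singular fibers collide. We know of no earlier result in the literature that treats arbitrary degenerations of the equations of a complete, non-rigid family of simply connected Calabi--Yau threefolds. We do not settle the question of \cite{HN1} for general Calabi--Yau varieties, nor the local conjecture. We use the zeta function of \cite{HN1}, without the $\widehat\mu$-action added in \cite{HN2}, and we require the two elliptic surfaces and their zero sections to be defined over $K$.

As in \cite{HN1}, the volumes are computed on N\'eron models, but these now vary over $\PP^1$. The singular fibers span a tree in the Berkovich projective line, and every vertex $\xi$ of this tree gives a candidate pole $-\alpha(\xi)$. At $\xi$, the form $\omega$ reduces to a $1$-form with values in a local system of rank four. If this form has no suitable primitive, we obtain a period with exponent $\alpha(\xi)$. If it has a primitive $\eta$, we study $\eta$ by means of the intersection form. It turns out that one of the two surfaces must reduce to one of seven explicit types. The contribution of such a vertex need not vanish for formal reasons, but it does vanish in all the cases that projectivity allows.

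The use of non-vanishing periods goes back to Loeser's proof of the local conjecture for plane curves \cite{Lo}. The expectation that cohomologically trivial residue forms contribute nothing is due to Denef and Jacobs \cite{DJ}. Esterov \cite{Es} and Budur, Shi and Zuo \cite{BSZ} have recently used residue forms with coefficients of rank one to treat particular classes of poles in the local setting. Our function $(\eta,\eta)$ plays a role similar to that of the norm of an antiderivative in \cite{Es}.

\bigskip
The paper is organized as follows. Section \ref{sec-prelim} contains the notation, a lemma on poles, and the consequences of projectivity that we need. Section \ref{sec-tree} introduces the tree and the function $\alpha$. In Section \ref{sec-neron} we express the polar parts of the zeta function as sums over vertices. Section \ref{sec-periods} attaches a period to each vertex that is not exact, and Section \ref{sec-exact} classifies the exact vertices. In Section \ref{sec-main} we prove that their contributions vanish, deduce the main theorem, and give an example with two poles.

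\section{Preliminaries}\label{sec-prelim}
\subsection{Notation}
We put $K(d)=\C((t^{1/d}))$, with valuation ring $R(d)$, and $K^a=\bigcup_dK(d)$. The valuation $v$ on $K^a$ is normalized by $v(t)=1$. The monodromy operator $\sigma$ sends $t^q$ to $\exp(2\pi iq)t^q$. For $q\in\Q$, we write $\tau(q)$ for its order in $\Q/\Z$ and $\Phi_{\tau(q)}$ for the corresponding cyclotomic polynomial. We put
$$\M=K_0(Var_\C)[\LL^{-1}],\qquad \widetilde\M=\M[(1-\LL^i)^{-1}]_{i>0}.$$
If $\varphi$ is a unit on a complex variety, then $[\sqrt\varphi]$ is the class, relative to that variety, of the \'etale double cover defined by $\varphi$. For an integer $M$ we put $\varepsilon(M)=1$ if $M$ is odd and $\varepsilon(M)=2$ if $M$ is even.

\subsection{Volumes and poles}
Let $Y$ be a separated smooth quasi-compact rigid $K(d)$-variety with a gauge form $\omega$. We put
$$\vol_d(Y)=\sum_C[C]\,\LL^{-\ord_C\omega}\in\M,$$
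where $C$ runs over the components of the special fiber of a weak N\'eron model. This does not depend on the model \cite{LS}, \cite[\S2.3]{HN1}. It is additive for disjoint quasi-compact open subsets that together contain all $K(d)$-points. For $Y$ defined over $K$ we put
$$Z_Y(T)=\sum_{d>0}\vol_d(Y\times_KK(d))\,T^d.$$
This is the generating series of \cite{HN1} multiplied by $\LL^{\dim Y}$. Take a regular model whose special fiber $\sum N_iE_i$ has strict normal crossings, and let $\nu_i$ be the order along $E_i$ of $\omega$ as a logarithmic form. Then $Z_Y(T)$ is rational, with denominators $1-\LL^{-\nu_i}T^{N_i}$ \cite[7.7]{NS}.

If $a/b\neq a'/b'$, then $1-\LL^aT^b$ and $1-\LL^{a'}T^{b'}$ generate the unit ideal of $\widetilde\M[T]$. Hence a rational series $Z$ of the above kind has a unique partial fraction decomposition over $\widetilde\M$. We write $Z_\alpha$ for the proper fraction in it whose denominators satisfy $a/b=-\alpha$, and call it the \emph{polar part of weight $\alpha$}. We say that a sequence $(c_d)$ in $\widetilde\M$ has \emph{weight $\alpha$} if $\sum c_dT^d$ is rational and has no polar part of any other weight. This holds if, on each class $d=d_0+Pk$ modulo some integer $P$, the element $c_d$ is $\LL^{-\alpha Pk}$ times a linear combination of binomial coefficients $\binom ki$.

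\begin{lemma}\label{lem-poles}
Let $Z\in\M[[T]]$ be rational with denominators $1-\LL^aT^b$. Let $\mathcal A\subset\Q$ be a non-empty finite set such that $Z_\alpha=0$ for $\alpha\notin\mathcal A$. Then $Z$ belongs to the subring
$$\Lambda=\M\left[T,\frac1{1-\LL^aT^b}\right]_{-a/b\in\mathcal A}$$
of $\M[[T]]$.
\end{lemma}
\begin{proof}
Let $\Lambda_0$ be the ring defined in the same way with $\Z[\LL^{\pm1}]$ in place of $\M$. Consider the annihilator in $\Lambda_0$ of the class of $Z$ in $\M[[T]]/\Lambda$. It contains a product of factors $1-\LL^aT^b$. By hypothesis it also contains a product of factors $1-\LL^i$. In the residue field of a maximal ideal containing both products, $\LL$ and $T$ would be roots of unity. Then $1-\LL^aT^b$ would vanish there for some $(a,b)$ with $-a/b\in\mathcal A$. This element is a unit, so the annihilator is $\Lambda_0$.
\end{proof}

\subsection{Schoen threefolds}
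We fix a Schoen threefold $X\to S\times_{\PP^1}S'$. The surface $S$ is the minimal regular model of an elliptic curve
$$E:\ y^2=x^3+f(w)x+g(w),\qquad \Delta=4f^3+27g^2,$$
where $f$ and $g$ are binary forms over $K$ of degrees $4$ and $6$, and the equation is minimal at every point of $\PP^1$. A prime will always refer to the corresponding object for $S'$; derivatives are written as subscripts. The form
$$\omega=dw\wedge\frac{dx}y\wedge\frac{dx'}{y'}$$
is a gauge form on $X$ \cite{Sc}. It is unchanged by coordinate changes in $SL_2(K^a)$, and we use no others. Let $\Sigma\subset\PP^1(K^a)$ be the zero set of $\Delta\Delta'$. We call a point of $\Sigma$ \emph{common} if it is a zero of both $\Delta$ and $\Delta'$.

The first part of the next lemma is due to Schoen \cite[\S3]{Sc}. The second part is an arithmetic refinement of it.

\begin{lemma}\label{lem-proj}
Assume that $E$ and $E'$ are not isogenous over $K^a(w)$. Let $c\in\PP^1(K(d))$ be a common point, with fibers of types $I_a$ and $I_b$.
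\begin{enumerate}
\item We have $a\geq2$ and $b\geq2$.
\item If $b$ is odd and the fiber $I_b$ is non-split over $K(d)$, then $a\geq3$ and the fiber $I_a$ is non-split over $K(d)$. The same holds with the two fibers exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
Since there is no isogeny, the Picard group of $X\times_KK^a$ is generated by pull-backs from $S$ and $S'$ and by components of fibers. The components $F_{ij}$ over $c$ are indexed by $\Z/a\times\Z/b$. The exceptional curves over $c$ are indexed by the same set, and the degrees of $\sum\varphi(i,j)F_{ij}$ on them are, up to sign,
\begin{equation}\label{eq-mixed}
\varphi(i+1,j+1)-\varphi(i+1,j)-\varphi(i,j+1)+\varphi(i,j).
\end{equation}
The remaining generators have degree zero on these curves. Express an ample class defined over $K$ in the generators, and average over the action of $\sigma^d$. We find a $\sigma^d$-invariant function $\varphi$ with values in $\Q$ such that none of the numbers (\ref{eq-mixed}) is zero. This gives (1).

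The element $\sigma^d$ acts on $\Z/a$ by $1$ or $-1$ according as the fiber is split or not, and likewise on $\Z/b$. If (2) were false, we would have $\varphi(i,j)=\varphi(i,-j)$, and (\ref{eq-mixed}) would vanish for $j=(b-1)/2$.
\end{proof}

\section{The tree of singular fibers}\label{sec-tree}
Let $\xi$ be the point of the Berkovich projective line given by a closed disc $D(c,r)=\{v(w-c)\geq r\}$ with $c\in K^a$ and $r\in\Q$. Let $v_\xi$ be its Gauss valuation. We put
$$h(\xi)=\min\Big\{\frac{v_\xi(f)}4,\frac{v_\xi(g)}6\Big\},\qquad n(\xi)=v_\xi(\Delta)-12h(\xi)\geq0,$$
$$\alpha(\xi)=r-h(\xi)-h'(\xi).$$
The function $\alpha$ is invariant under $\sigma$ and under $SL_2(K^a)$, as one checks on generators.

Put $u=(w-c)/t^r$. Let $\bar f,\bar g,\bar\Delta\in\C[u]$ be the reductions of $f/t^{4h}$, $g/t^{6h}$ and $\Delta/t^{12h+n}$, viewed as forms of degrees $4$, $6$ and $12$. If $n(\xi)=0$, then $\bar\Delta=4\bar f^3+27\bar g^2$, and we get an elliptic curve
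$$\bar E:\ y^2=x^3+\bar fx+\bar g$$
over $\C(u)$. If $n(\xi)>0$, then $\bar f=-3\beta^2$ and $\bar g=2\beta^3$ for a non-zero quadratic form $\beta$.

A \emph{direction} at $\xi$ is a point $z\in\PP^1(\C)$ in the coordinate $u$. It corresponds to an open residue disc $D_z$, which contains $\ord_z\bar\Delta$ zeros of $\Delta$, counted with multiplicities. We call $z$ \emph{special} if $D_z$ meets $\Sigma$. We put
$$\mu_z=\min\Big\{\frac{\ord_z\bar f}4,\frac{\ord_z\bar g}6\Big\}.$$
Then $\sum_z\mu_z=\frac1{12}\deg\gcd(\bar f^3,\bar g^2)\leq1$, with equality iff $\bar f^3$ and $\bar g^2$ are linearly dependent. In that case we say that $E$ is \emph{isotrivial at $\xi$}; this includes the case $n(\xi)>0$. The slope of $\alpha$ in the direction $z$ is
\begin{equation}\label{eq-slope}
1-\mu_z-\mu'_z.
\end{equation}

\begin{lemma}\label{lem-annulus}
\begin{enumerate}
\item On an open disc $\{v(w-c)>r\}$ without zeros of $\Delta$, the functions $h$ and $n$ are constant. In particular, $\mu_z=0$ if $\bar\Delta(z)\neq0$.
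\item Let $\{r_1<v(w)<r_2\}$ be an annulus without zeros of $\Delta$. At the points $D(0,r)$ with $r_1<r<r_2$, the values of $h$ and $n$ are affine in $r$, and each of $\bar f,\bar g,\bar\Delta$ is zero or a monomial, independent of $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The roots $x_1,x_2,x_3$ of $x^3+fx+g$ define a finite \'etale cover. In residue characteristic zero, such a cover is geometrically trivial over closed discs and of Kummer type over closed annuli \cite[\S6.3]{Be}. The differences $x_i-x_j$ are units, so their valuations are constant in case (1) and affine in case (2). The smallest of these three valuations is $2h$, and it is attained at least twice. So two of the three affine functions coincide and are equal to $2h$. The assertions on $h$ and $n$ follow.

Write $f=\sum f_iw^i$. The affine function $v(f_i)+ir-4h$ is non-negative. If it vanishes at an interior point, then it vanishes identically, and $i$ is the slope of $4h$. The same argument applies to $g$ and $\Delta$.
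\end{proof}

The proof shows that the monomials in (2) are the terms of the appropriate degrees in the reductions at either end of the annulus.

Let $\Gamma$ be the convex hull of $\Sigma$ in the Berkovich line. By (\ref{eq-slope}), the slopes of $\alpha$ in two different directions have a non-negative sum. Thus $\alpha$ is convex along paths. Near a point of $\Sigma$ it increases with slope at least $1/6$, because at most one of the two fibers is additive. So $\alpha$ has a minimum $\alpha_0$ on $\Gamma$.

The \emph{vertices} of $\Gamma$ are its branch points, together with the midpoints of those segments between consecutive branch points on which $\alpha=\alpha_0$. The remaining open segments are the \emph{edges}; we include the unbounded ones, which end in $\Sigma$. No power of $\sigma$ reverses an edge. A disc that is stable under $\sigma^m$ contains a $K(m)$-point, namely $\infty$ or the average of an orbit. Hence an edge fixed by $\sigma^m$ is the skeleton of an annulus $\{r_1<v(w)<r_2\}$, with $r_2\leq\infty$, in a coordinate defined over $K(m)$.

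Let $\xi$ be a vertex with $\alpha(\xi)>\alpha_0$; we call such a vertex \emph{secondary}. Let $m$ be the length of its orbit under $\sigma$. By convexity, $\alpha$ decreases along exactly one edge at $\xi$. We choose a coordinate over $K(m)$ adapted to this edge, so that $\xi=D(0,r)$ and the edge points in the direction $\infty$. We denote by $\Sigma_\xi\subset\C$ the set of finite special directions, and we put
$$\mu=1-\mu_\infty=\max\Big\{\frac{\deg\bar f}4,\frac{\deg\bar g}6\Big\},\qquad\delta=\deg\bar\Delta,$$
where the degrees are those of polynomials in $u$. Then
\begin{equation}\label{eq-basic}
|\Sigma_\xi|\geq2,\qquad\mu+\mu'<1,\qquad\sum_{z\in\Sigma_\xi}\mu_z\leq\mu.
\end{equation}
The last inequality is an equality iff $E$ is isotrivial at $\xi$. The element $\sigma^m$ acts on $\Sigma_\xi$ as multiplication by $\exp(2\pi imr)$. If $u^i$ occurs in $\bar f$, resp. $\bar g$, then
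\begin{equation}\label{eq-congr}
ir\equiv4h(\xi),\quad\text{resp.}\quad ir\equiv6h(\xi)\pmod{\tfrac1m\Z}.
\end{equation}

\section{N\'eron models and the contribution of a vertex}\label{sec-neron}
Fix $d>0$ and put $\pi=t^{1/d}$. A \emph{cell} is an affinoid $B$, disjoint from $\Sigma$, which in some coordinate over $K(d)$ is a disc $D(0,j/d)$ minus finitely many residue discs. Let $\bar B\subset\A^1_\C$ be its reduction. We put $H=dh$ and $M=dn$, and we take these values and the reductions $\bar f,\bar g,\bar\Delta,\beta$ at the point $D(0,j/d)$. We define $\Theta\in K_0(Var_{\bar B})$ as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
H\bmod\Z&M&\text{type}&\Theta\\ \hline
0&0&I_0&[\bar E]\\
0&>0&I_M&\varepsilon(M)(\LL+1-[\sqrt\beta])+\frac{M-\varepsilon(M)}2(\LL-1)[\sqrt\beta]\\
\pm1/6&0&II,\ II^*&\LL\\
\pm1/4&0&III,\ III^*&2\LL\\
\pm1/3&0&IV,\ IV^*&\LL(1+[\sqrt{\bar g}])\\
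1/2&0&I_0^*&\LL(1+[x^3+\bar fx+\bar g=0])\\
1/2&>0&I_M^*&\LL(2+[\sqrt{\bar\Delta\beta^M}])
\end{array}$$

\begin{prop}\label{prop-cell}
Let $X_B$ be the inverse image of a cell $B$ in $X$. Then
$$\vol_d(X_B)=\LL^{\lfloor H\rfloor+\lfloor H'\rfloor-j}\,[\Theta\Theta'],$$
where $[\Theta\Theta']$ is the image in $\M$ of the product taken in $K_0(Var_{\bar B})$.
\end{prop}
\begin{proof}
Let $\mathfrak B$ be the smooth formal model of $B$. The substitution $x=\pi^{2\lfloor H\rfloor}x_1$, $y=\pi^{3\lfloor H\rfloor}y_1$ gives a Weierstrass equation over $\mathfrak B$ whose discriminant is a unit times a power of $\pi$. By Lemma \ref{lem-annulus}, $\bar f$ and $\bar g$ have no common zero on $\bar B$. So the equation is minimal at every $R(d)$-point, with the Kodaira type shown in the table. The blow-ups in Tate's algorithm \cite{Ta} can therefore be carried out over all of $\mathfrak B$, as in \cite{Mi}. The smooth locus $\mathfrak N\to\mathfrak B$ of the result restricts to the N\'eron model at each $R(d)$-point.

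The class of the special fiber of $\mathfrak N$ is $\Theta$. For additive types, it is a fibration in affine lines over the scheme of components, whose equations are given by Tate's algorithm. For type $I_M$, the identity component, and the opposite component if $M$ is even, are conics minus the bisection defined by $\sqrt\beta$. By Tsen's theorem each has class $\LL+1-[\sqrt\beta]$. The other components form conjugate pairs, and each pair has class $(\LL-1)[\sqrt\beta]$.

Now $\mathfrak N\times_{\mathfrak B}\mathfrak N'$ is a weak N\'eron model of $X_B$, on which $\omega$ has constant order $j-\lfloor H\rfloor-\lfloor H'\rfloor$.
\end{proof}

Consider an edge whose orbit has length $m$, with annulus $\{r_1<v(w)<r_2\}$. It has $K(d)$-points only if $m$ divides $d$. These points lie on the circles $v(w)=j/d$, which are cells. Let $F(d,j)$ be the volume of $X$ over such a circle. By Lemma \ref{lem-annulus}, the numbers $H,H',M,M'$ are linear forms in $(d,j)$, and the reductions are fixed monomials. So on each class of $(d,j)$ modulo a suitable integer, $F(d,j)$ is a polynomial in the parameters of the class times $\LL^{-d\alpha(j/d)+\mathrm{const}}$. We use this expression to define $F(d,j)$ for all $j\in\Z$.

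Suppose that $\alpha$ has non-zero slope on the edge. We define a \emph{regularized sum} $\sum^*$ over a half-line of integers $j$ by substituting powers of $\LL$ for $Y$ in the rational functions $\sum_{k\geq0}k^iY^k$. Its value lies in $\widetilde\M$. The regularized sums over two complementary half-lines add up to zero. Hence, for finite $r_2$,
\begin{equation}\label{eq-tele}
\sum_{dr_1<j<dr_2}F(d,j)=\rsum_{j>dr_1}F(d,j)+\rsum_{j<dr_2}F(d,j).
\end{equation}
As sequences in $d$, the two terms have weights $\alpha(D(0,r_1))$ and $\alpha(D(0,r_2))$. We call them the regularized sums \emph{issuing from} the two ends.

\begin{definition}
Let $\xi$ be a secondary vertex. If $\sigma^d$ does not fix $\xi$, we put $C_\xi(d)=0$. Otherwise, $C_\xi(d)$ is the volume of $X$ over the union of the non-special residue discs at $\xi$, plus the regularized sums issuing from $\xi$ along the edges fixed by $\sigma^d$.
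\end{definition}

\begin{prop}\label{prop-polar}
The sequence $C_\xi(d)$ has weight $\alpha(\xi)$. For $\alpha\neq\alpha_0$, the polar part of weight $\alpha$ of $Z_X(T)$ equals that of $\sum_\xi\sum_dC_\xi(d)T^d$, where $\xi$ runs over the secondary vertices with $\alpha(\xi)=\alpha$.
\end{prop}
\begin{proof}
Remove from $\PP^1$ a $\sigma$-stable union $W$ of small closed discs around the points of $\Sigma$. The rest is the disjoint union of the annuli of the (truncated) edges and of the sets $Y_\xi$, where $Y_\xi$ is the complement of the special discs at a vertex $\xi$.

The set $Y_\xi$ has no $K(d)$-points unless $\sigma^d$ fixes $\xi$. In that case write $\xi=D(0,r)$. If $dr\in\Z$, then $Y_\xi$ is a cell. If not, its $K(d)$-points lie in those of the directions $0$ and $\infty$ that are not special, and in each of these they form a closed disc. By Lemma \ref{lem-annulus} and Proposition \ref{prop-cell}, the volumes over $Y_\xi$ have weight $\alpha(\xi)$. On an edge of slope zero we have $\alpha=\alpha_0$ by convexity, and its volumes have weight $\alpha_0$. To the other edges we apply (\ref{eq-tele}). The sums issuing from the boundary of $W$ have weights that tend to infinity as $W$ shrinks.

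It remains to see that the weights of the polar parts of $Z_{X_W}(T)$ also tend to infinity. Choose a coordinate over $K$ with $\infty\notin\Sigma$, and view $\Delta\Delta'$ as a rational function on $X$. Take a proper regular model of $X$ on which the special fiber and the divisor of this function together have normal crossings. The log discrepancies of the reduced pair are non-negative. So there are constants $C_1>0$ and $C_2$ such that $\nu/N\geq C_1e/N-C_2$ for every vertical divisor over the model with numerical data $(N,\nu)$ along which $\Delta\Delta'$ has order $e\geq0$. For the divisors in a model of $X_W$, the ratio $e/N$ tends to infinity as $W$ shrinks.
\end{proof}

\begin{prop}\label{prop-top}
The number $\exp(2\pi i\alpha_0)$ is an eigenvalue of $\sigma$ on $H^3(X\times_KK^a,\Q_\ell)$. If $X$ is defined by convergent series, then $\alpha_0$ is the leading exponent of a period of $\omega$.
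\end{prop}
\begin{proof}
The smallest order of $\omega$ on a component of a weak N\'eron model over $R(d)$ does not depend on the model, since it is determined by the degree of the Poincar\'e polynomial of the volume. For sufficiently divisible $d$, the decomposition above shows that it is $d\alpha_0$. So $\alpha_0=\min\nu_i/N_i$ on any normal crossings model, and $-\alpha_0$ is the largest pole. The first assertion is now the result of \cite[\S3]{HN2}. After a base change giving semi-stable reduction, $t^{-\alpha_0}\omega$ generates the subbundle $F^3$ of the canonical extension of the Gauss--Manin bundle \cite{St}. This gives the second assertion.
\end{proof}

\section{Periods and monodromy eigenvalues}\label{sec-periods}
In this section and the next, we assume that $S$, $S'$ and $X$ are defined by convergent Laurent series. We let $t$ be a small positive real number. We fix a secondary vertex $\xi=D(0,r)$ and put $U=\C\setminus\Sigma_\xi$, with coordinate $u=w/t^r$. Estimates for multivalued functions are understood in sectors.

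Let $V$ be the local system $H^1(E_w,\C)$, with its symplectic form $\langle\ ,\ \rangle$, and let $\mathbf p$ be the class of $dx/y$. As $t\to0$, the points of $\Sigma$ tend to $\Sigma_\xi\cup\{\infty\}$, so $V$ induces a local system on $U$. The components of $\mathbf p$ in a flat frame are $(x_1-x_3)^{-1/2}$ times solutions of Legendre's equation at $\lambda=(x_1-x_2)/(x_1-x_3)$. It follows that
\begin{equation}\label{eq-limit}
t^{h(\xi)}\mathbf p=\exp(\mathsf N\log t)\,p(u)+O(t^\epsilon)
\end{equation}
for some $\epsilon>0$, where $p$ and $\mathsf N$ are as follows. If $n(\xi)=0$, then $\mathsf N=0$ and $p$ is the class of $dx/y$ on $\bar E$. If $n(\xi)>0$, then in a suitable flat frame
\begin{equation}\label{eq-tate}
p=\beta^{-1/2}\big(\be_0+\log(\bar\Delta/\beta^6)\,\be_1\big),\qquad\mathsf N\be_0=n(\xi)\be_1,\quad\mathsf N\be_1=0.
\end{equation}
Near $z\in\Sigma_\xi$ the error term grows at most like a fixed power of $|u-z|^{-1}$. So (\ref{eq-limit}) is uniform for bounded $u$ at distance at least $t^\kappa$ from $\Sigma_\xi$, if $\kappa>0$ is small. We also have
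\begin{equation}\label{eq-growth}
p=O\big(|u-z|^{-\mu_z}\,|\log|u-z||\big)\ \text{ at }z,\qquad p=O\big(|u|^{-\mu}\log|u|\big)\ \text{ at }\infty.
\end{equation}
The monodromy $T_z$ of $V$ around $z$ has eigenvalues $\exp(\pm2\pi i\mu_z)$. If $\mu_z=0$ and $\bar\Delta(z)=0$, then $T_z$ is a non-trivial transvection.

Let $G_z$ be the fundamental group of a small disc of fixed radius around $u=z$, with the points of $\Sigma$ removed. It does not depend on $t$ for small $t$, and it contains the boundary loop, which acts by $T_z$. We put
$$J_z=V^{G_z},\qquad J'_z=(V')^{G_z},\qquad\mathcal I_z=(V\otimes V')^{G_z}.$$
By (\ref{eq-basic}) and (\ref{eq-growth}), the form $p\otimes p'\,du$ is integrable at $z$. So each of its primitives has a limit at $z$ in a flat frame.

\begin{definition}
The vertex $\xi$ is \emph{exact} if there is a holomorphic section $\eta$ of $V\otimes V'\otimes\mathcal O_U$ such that $\eta_u=p\otimes p'$ and such that the limit $\eta(z)$ lies in $\mathcal I_z$ for all $z\in\Sigma_\xi$.
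\end{definition}

\begin{prop}\label{prop-period}
If $\xi$ is not exact, then there is a locally constant family of classes $\gamma_t\in H_3(X_t,\C)$ and a non-zero polynomial $Q$ such that
$$\int_{\gamma_t}\omega=t^{\alpha(\xi)}\big(Q(\log t)+o(1)\big).$$
In particular, $\exp(2\pi i\alpha(\xi))$ is a monodromy eigenvalue on $H_3(X_t,\C)$.
\end{prop}
\begin{proof}
Let $G$ be the fundamental group of a large disc in the $u$-plane minus $\Sigma$, based at $u_0\in U$. After choosing paths from $u_0$ to the points $z$, the group $G$ is generated by the subgroups $G_z$. Integration of $\mathbf p\otimes\mathbf p'\,dw$ along loops gives a cocycle $\theta_t$ on $G$, with values in the fiber of $V\otimes V'$ at $u_0$. Its pairing with a class in $H_1(G,(V\otimes V')^\vee)$ is a period of $\omega$.

Put $a_z=\int_{u_0}^zp\otimes p'\,du$. We claim that, for $\gamma\in G_z$,
\begin{equation}\label{eq-cocycle}
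t^{-\alpha(\xi)}\theta_t(\gamma)=(1-\gamma)\exp\big((\mathsf N+\mathsf N')\log t\big)a_z+O(t^{\epsilon'})
\end{equation}
for some $\epsilon'>0$. Represent $\gamma$ by the chosen path up to $|u-z|=t^\kappa$, followed by a loop inside this circle, followed by the path in reverse. By (\ref{eq-limit}) and (\ref{eq-growth}), the two paths give the right hand side of (\ref{eq-cocycle}).

The inner loop can be built from a fixed number of pieces of two kinds: radial segments and circular arcs in the annuli of the edges of $\Gamma$, and fixed paths, avoiding the special directions, in the coordinates of the vertices in $D_z$. At a point $\zeta$ of $\Gamma$, we can number the roots so that $x_1-x_3$ and $x_2-x_3$ have size $t^{2h(\zeta)}$. Then $\lambda$ stays away from $1$ and $\infty$, and $|\lambda|$ is bounded below by a power of $t$. So $\mathbf p=O(t^{-h(\zeta)}|\log t|)$ along our pieces, and likewise for $\mathbf p'$. By convexity, all the points $\zeta$ involved satisfy
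$$\alpha(\zeta)\geq\alpha_1:=\alpha(\xi)+\kappa(1-\mu_z-\mu'_z)>\alpha(\xi).$$
Hence the inner loop contributes $O(t^{\alpha_1}|\log t|^3)$. This proves the claim.

So $t^{-\alpha(\xi)}\theta_t=\theta(\log t)+o(1)$, where $\theta(\cdot)$ is a polynomial with values in the space of cocycles. If no period is as in the statement, then $\theta(0)$ pairs to zero with all of $H_1$, so that $\theta(0)(\gamma)=(\gamma-1)\eta_0$ for some vector $\eta_0$. Then $\eta=\eta_0+\int_{u_0}^up\otimes p'\,du$ is a single-valued section on $U$. By (\ref{eq-cocycle}), the limit $\eta(z)=\eta_0+a_z$ is fixed by $G_z$. Thus $\xi$ is exact.

The last assertion follows from the regularity of the Gauss--Manin connection: a term $t^q(\log t)^k$ can occur in a period only if $\exp(2\pi iq)$ is a monodromy eigenvalue.
\end{proof}

\section{Exact vertices}\label{sec-exact}
We keep the notation of Section \ref{sec-periods}. By Lemma \ref{lem-proj}, at least one of the following conditions holds.
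\begin{itemize}
\item[(R)] Over every common point, both fibers are reducible.
\item[(I)] The curves $E$ and $E'$ are isogenous over $K^a(w)$.
\end{itemize}
In case (I) all points of $\Sigma$ are common, so both surfaces are semi-stable.

The product of the two symplectic forms is a symmetric form $(\ ,\ )$ on $V\otimes V'$. Its isotropic vectors are the decomposable tensors. A non-isotropic vector defines an isomorphism $V\cong V'$.

\begin{lemma}\label{lem-inv}
Let $z\in\Sigma_\xi$.
\begin{enumerate}
\item An isotropic vector in $\mathcal I_z$ lies in $J_z\otimes J'_z$. If it is non-zero, then $\mu_z=\mu'_z=0$.
\item Assume {\rm(R)}. If $\mathcal I_z$ contains a non-isotropic vector, then all points of $\Sigma$ in $D_z$ are common, and $\mu_z=\mu'_z=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The loop around a point of $\Sigma$ acts unipotently on at least one of $V$ and $V'$. So if it fixes a non-zero decomposable tensor, it fixes both factors. These loops generate $G_z$. In particular $T_z$ and $T'_z$ then have the eigenvalue $1$.

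(2) The representations $V$ and $V'$ of $G_z$ are isomorphic, so they are ramified at the same points. Comparing the eigenvalues of $T_z$ and $T'_z$ and using $\mu_z+\mu'_z<1$, we find $\mu_z=\mu'_z<1/2$. Suppose that $\mu_z>0$. Then $n(\xi)=0$, and $\bar E$ has type $II$, $III$ or $IV$ at $z$. So $\ord_z\bar\Delta\leq4$, and $T_z$ has order $6$, $4$ or $3$. By (R), the singular fibers of $S$ in $D_z$ are a single multiplicative fiber or two fibers $I_2$. Hence $T_z$ is unipotent or congruent to the identity modulo $2$, which is a contradiction.
\end{proof}

\begin{definition}\label{def-exc}
A secondary vertex $\xi$ is \emph{exceptional} if, after possibly exchanging $S$ and $S'$, the following conditions hold.
\begin{enumerate}
\item We have $n(\xi)=0$ and $2h(\xi)\equiv r$ modulo $\frac1m\Z$. The singular fibers of $\bar E$, with the fiber at $\infty$ listed last, are one of
\begin{gather*}
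(I_1,I_1,II^*),\quad(I_2,I_1,III^*),\quad(I_3,I_1,IV^*),\\
(I_4,I_1,I_1^*),\quad(I_2,I_2,I_2^*),\quad(I_1,I_1,I_1,I_3^*),\quad(I_1,I_1,I_4^*).
\end{gather*}
In the case $I_3^*$, an affine change of $u$ turns $\bar E$ into $y^2=(x-u)^2(x+2u)+g_0$ with $g_0\in\C^*$.
\item The polynomials $\bar f'$ and $\bar g'$ are constant.
\item If $z\in\C$ is a zero of $\bar\Delta'$, then all points of $\Sigma$ in $D_z$ are common.
\end{enumerate}
\end{definition}
This definition does not require convergence. The six configurations with three singular fibers are extremal in the sense of \cite{MP}; the seventh is not.

\begin{theorem}\label{thm-exact}
In case {\rm(I)}, no secondary vertex is exact. In case {\rm(R)}, every exact vertex is exceptional.
\end{theorem}
\begin{proof}
Let $\xi$ be exact, with primitive $\eta$. In case (I), the isogeny identifies $V$ with $V'$ and $p$ with a constant multiple of $p'$, because it induces an isomorphism between the Hodge bundles. We may then replace $\eta$ by its symmetric part. The invariants of a transvection in $\mathrm{Sym}^2V$ are decomposable. So in case (I) we may assume that all the vectors $\eta(z)$ are isotropic.

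Suppose that $E$ is isotrivial at $\xi$. Then there is a surjection $V\to\mathcal L$ onto a local system of rank one on $U$ which sends $p$ to
$$\varphi=\prod_{z\in\Sigma_\xi}(u-z)^{-\mu_z}$$
in a flat frame, and which kills $J_z$ whenever $\bar\Delta(z)=0$. For $n(\xi)>0$, take the quotient by $\be_1$ in (\ref{eq-tate}). For $n(\xi)=0$, the monodromy is finite and $p$ spans a flat direct summand; moreover $\bar\Delta(z)=0$ implies $0<\mu_z<1$, and hence $J_z=0$. If $E$ is not isotrivial at $\xi$, then $n(\xi)=0$, the line spanned by $p$ is not flat, and $\mu>\sum_{z\in\Sigma_\xi}\mu_z\geq0$.

\smallskip
\textit{Case 1: both curves are isotrivial at $\xi$.} Each $\eta(z)$ maps to zero in $\mathcal L\otimes\mathcal L'$. If $\eta(z)$ is isotropic, this follows from Lemma \ref{lem-inv}(1). If not, Lemma \ref{lem-inv}(2) shows that $T_z$ and $T'_z$ are non-trivial transvections along $\be_1$ and $\be'_1$, and an invariant tensor has no component on $\be_0\otimes\be'_0$.

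Write the image of $\eta$ as $A\varphi\varphi'$, with $A$ holomorphic on $U$. Its derivative is $\varphi\varphi'$. So $A=O(|u-z|)$ at each $z\in\Sigma_\xi$, and $A=O(|u|)$ at $\infty$ because $\mu+\mu'<1$. Thus $A$ is a polynomial of degree at most one with two zeros. So $A=0$, which is absurd.

\smallskip
\textit{Case 2: neither curve is isotrivial at $\xi$.} We have $\mu,\mu'>0$, and we may assume that $\mu<1/2$. Then $T_\infty$ has order $3$, $4$ or $6$, and $\delta=12\mu\leq4$. In a symplectic eigenbasis at $\infty$ we have $p=p_+\be_++p_-\be_-$, where $u^{\pm\mu}p_\pm$ is meromorphic at $\infty$. By (\ref{eq-growth}), $p_+=O(|u|^{-\mu})$ and $p_-=O(|u|^{\mu-1})$.

Write $\eta=\be_+\otimes\eta_++\be_-\otimes\eta_-$. Up to powers of $\log|u|$, we have $\eta_+=O(|u|^{1-\mu-\mu'})$ and $\eta_-=O(1+|u|^{\mu-\mu'})$. Hence
$$(\eta,p\otimes p')=p_-\langle\eta_+,p'\rangle-p_+\langle\eta_-,p'\rangle$$
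tends to zero at $\infty$. The function $q=(\eta,\eta)$ is bounded near $\Sigma_\xi$, hence entire, and $q_u=2(\eta,p\otimes p')$. So $q$ is constant.

If $q\neq0$, then we are in case (R), and Lemma \ref{lem-inv}(2) applies to every $z\in\Sigma_\xi$. So all the finite singular fibers of $\bar E$ are multiplicative and reducible, and there are at least two of them. Since $\delta\leq4$, they are two fibers $I_2$. Then $T_\infty$ is the identity modulo $2$, a contradiction.

If $q=0$, then locally $\eta=\psi\otimes\psi'$ and $\langle\psi,p\rangle\langle\psi',p'\rangle=0$. Say that the second factor vanishes; the other case is symmetric. We can take $\psi'=p'$, and differentiation gives $(p-\psi_u)\otimes p'=\psi\otimes p'_u$. So the line spanned by $p'$ is flat, again a contradiction.

\smallskip
\textit{Case 3: exactly one curve, say $E'$, is isotrivial at $\xi$.} This cannot happen in case (I), so we assume (R). Write the image of $\eta$ in $V\otimes\mathcal L'$ as $\varphi'\psi$, where $\psi$ is a section of $V\otimes\mathcal O_U$. Then $(\varphi'\psi)_u=\varphi'p$. The function $\langle\psi,p\rangle$ is not identically zero, because the line spanned by $p$ is not flat.

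Let $z\in\Sigma_\xi$. If $\varphi'\psi$ tends to zero at $z$, then $\langle\psi,p\rangle=O(|u-z|^{1-2\mu_z})$ up to logarithms. If not, then $\eta(z)\neq0$, so $\mu_z=\mu'_z=0$ by Lemma \ref{lem-inv}, and $\langle\psi,p\rangle$ has logarithmic growth. In both cases it is holomorphic at $z$. At $\infty$ we have $\psi=O(|u|^{1-\mu})$ and $\langle\psi,p\rangle=O(|u|^{1-2\mu})$, up to logarithms. Hence $\langle\psi,p\rangle$ is a non-zero constant, and $\mu\leq1/2$.

It follows that $\mu_z<1/2$, so $\varphi'\psi$ does not tend to zero at any $z\in\Sigma_\xi$. Thus $\mu_z=\mu'_z=0$ for all these $z$. So $\bar E$ is semi-stable over $\A^1$, and $\mu'=0$, which is condition (2). If $\bar\Delta'(z)=0$, then $J_z\otimes J'_z$ maps to zero in $V\otimes\mathcal L'$. So $\eta(z)$ is not isotropic, and condition (3) follows from Lemma \ref{lem-inv}(2). In particular, $\Sigma_\xi$ is the zero set of $\bar\Delta$ in $\C$.

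It remains to prove (1). Now $\varphi'=1$ and $\psi_u=p$. Let $p^*$ be the class of $x\,dx/y$. It has logarithmic growth at the points of $\Sigma_\xi$ and is $O(|u|^\mu\log|u|)$ at $\infty$. By Legendre's relation, $\langle p,p^*\rangle$ is a non-zero constant. So $\psi=Ap+Bp^*$, where $B\in\C^*$ and $A$ is a polynomial of degree at most one. Put $W=3\bar f_u\bar g-2\bar f\bar g_u$, which is non-zero. The Gauss--Manin connection is given by the classical formulas
$$12\bar\Delta\,p_u=-\bar\Delta_u\,p+18W\,p^*,\qquad12\bar\Delta\,p^*_u=6\bar fW\,p+\bar\Delta_u\,p^*.$$
The equation $\psi_u=p$ becomes
\begin{equation}\label{eq-AB}
18WA+B\bar\Delta_u=0,\qquad W(3A^2+B^2\bar f)=2B(1-A_u)\bar\Delta.
\end{equation}

Suppose that $A_u\neq1$. Then $W$ divides both $\bar\Delta$ and $\bar\Delta_u$, so that $|\Sigma_\xi|-1\leq\deg(\bar\Delta_u/W)=\deg A$. Hence $\deg A=1$, and there are exactly two finite singular fibers $I_a$ and $I_b$. If their vanishing cycles have intersection number $\iota$, then $T_\infty$ has trace $2-ab\iota^2$. This trace is also $2\cos2\pi\mu$, with $0<\mu\leq1/2$. So $1\leq ab\iota^2\leq4$. Since the Euler numbers of the fibers add up to $12$, we get the six configurations with three fibers. We have $|\iota|=2$ for $I_4^*$ and $|\iota|=1$ in the other cases.

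Suppose that $A_u=1$. Take $A/B$ as the new variable $u$. Then $\bar f=-3u^2$, and the first equation in (\ref{eq-AB}) reads $(\bar g+2u^3)(\bar g_u-6u^2)=0$. Since $\bar\Delta\neq0$, we find $\bar g=2u^3+g_0$ with $g_0\neq0$, and $\bar\Delta=27g_0(g_0+4u^3)$. This is the seventh configuration.

In both cases $\deg W=\delta-2$. Applying (\ref{eq-congr}) to the leading terms of $W$ and $\bar\Delta$ gives $(\delta-1)r\equiv10h(\xi)$ and $\delta r\equiv12h(\xi)$. So $r\equiv2h(\xi)$ modulo $\frac1m\Z$.
\end{proof}

\section{The motivic zeta function of a Schoen threefold}\label{sec-main}
We no longer assume convergence.

\subsection{Cancellation at exceptional vertices}
\begin{theorem}\label{thm-cancel}
Assume that $E$ and $E'$ are not isogenous over $K^a(w)$. If $\xi$ is exceptional, then $C_\xi(d)=0$ for all $d$.
\end{theorem}
\begin{proof}
We may assume that $m$ divides $d$. Put $\rho=dr$, $H=dh(\xi)$ and $H'=dh'(\xi)$. Changing these numbers by integers multiplies $C_\xi(d)$ by a power of $\LL$, so we take them in $[0,1[$. We have $2H\equiv\rho$ modulo $\Z$. The rotation by $\exp(2\pi i\rho)$ preserves the divisor of $\bar\Delta$. So $\rho\neq0$ is possible only in two situations: $\rho=1/2$ with fiber $II^*$, $I_2^*$ or $I_4^*$ at $\infty$, and $\rho\in\{1/3,2/3\}$ with fiber $I_3^*$. In these situations the direction $0$ is not special.

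By Definition \ref{def-exc}(2), the value $H'$ is the same on all the cells that occur in $C_\xi(d)$. Let $\Psi(\Theta')$ denote $C_\xi(d)$, viewed as a linear function of the classes $\Theta'$ on these cells. There are three possibilities.
\begin{itemize}
\item[(a)] If $\bar\Delta'$ is constant, then $\Theta'$ is the same element of $\M$ on all cells.
\item[(b)] If $\bar\Delta'$ is not constant and $H'=0$, then $\Theta'=M'(\LL-1)$.
\item[(c)] If $\bar\Delta'$ is not constant and $H'=1/2$, then $\Theta'=\LL(2+[\sqrt{\bar\Delta'}])$.
\end{itemize}
It therefore suffices to prove the three claims below.

\smallskip
\textit{Claim 1. We have $\Psi(1)=0$.}

Write $\Psi(1)=P+(\LL-1)\sum^*c_k$. Here $P$ collects the terms that come from the disc $D(0,r)$, and $(\LL-1)c_k$ is the term of the circle $j=\rho-k$ on the edge in the direction $\infty$. The index $k$ runs over the positive elements of $\rho+\Z$. On that circle $H$ is replaced by $H-\mu k$, so that
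$$(\LL-1)c_k=\LL^{\lfloor H-\mu k\rfloor+k-\rho}\,[\Theta].$$

We first compute $P$. If $\rho\neq0$, the $K(d)$-points of $D(0,r)$ form one cell, with $j=1$, $\bar B=\A^1$ and constant reductions. So $P$ is $\LL$, $2\LL$ or $3\LL$ according as $H\equiv\pm1/6$, $\pm1/4$ or $\pm1/3$.

If $\rho=H=0$, the edge towards a fiber $I_a$ of $\bar E$ contributes
$$\rsum_{k\geq1}\LL^{-k}ak(\LL-1)^2=a\LL,$$
which is the class of that fiber. So $P$ is the class of the rational elliptic surface defined by $\bar E$, minus its fiber at $\infty$. This gives $P=\LL^2+(\delta-1)\LL$.

If $\rho=0$ and $H=1/2$, that edge contributes $(2+\varepsilon(a))\LL$. So $P=\LL[\mathcal T]$, where $\mathcal T$ is the normalization of $\A^1$ in $\bar E[2]$. A fiber $I_a$ acts on the non-zero $2$-torsion points trivially if $a$ is even, and by a transposition if $a$ is odd. Two such transpositions are different iff $\iota$ is odd. For $I_3^*$, the non-zero points form the curve $(x-u)^2(x+2u)=-g_0$, which is $\mathbb G_m$. In the order of Definition \ref{def-exc}, we obtain
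$$[\mathcal T]=2\LL,\quad3\LL,\quad2\LL,\quad3\LL,\quad4\LL,\quad2\LL-1,\quad3\LL-1.$$

Next we compute the $c_k$. For $II^*$, $III^*$ and $IV^*$ we have $\mu=1/6$, $1/4$ and $1/3$. Up to constants, the reduction $(\bar f,\bar g)$ on the outer circles is $(0,u)$, $(u,0)$ and $(0,u^2)$. If $H-\mu k\in\Z$, then $[\Theta]$ is the class of a rational elliptic surface minus its two singular fibers, both additive, which is $\LL^2-1$. We have $c_{k+1/\mu}=\LL^\kappa c_k$ with $\kappa=1/\mu-1$. The first $1/\mu$ values are as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
&(\rho,H)&c_k&P\\ \hline
II^*&(0,0)&\LL,\ 2\LL^2,\ 2\LL^3,\ 2\LL^4,\ \LL^5,\ \LL^5+\LL^6&\LL^2+\LL\\
&(0,\frac12)&2\LL^2,\ \LL^3,\ \LL^3+\LL^4,\ \LL^4,\ 2\LL^5,\ 2\LL^6&2\LL^2\\
&(\frac12,\frac14)&\LL,\ \LL+\LL^2,\ \LL^2,\ 2\LL^3,\ 2\LL^4,\ 2\LL^5&2\LL\\
&(\frac12,\frac34)&2\LL,\ 2\LL^2,\ 2\LL^3,\ \LL^4,\ \LL^4+\LL^5,\ \LL^5&2\LL\\ \hline
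III^*&(0,0)&2\LL,\ 3\LL^2,\ 2\LL^3,\ \LL^3+\LL^4&\LL^2+2\LL\\
&(0,\frac12)&2\LL^2,\ \LL^2+\LL^3,\ 2\LL^3,\ 3\LL^4&3\LL^2\\ \hline
IV^*&(0,0)&3\LL,\ 3\LL^2,\ \LL^2+\LL^3&\LL^2+3\LL\\
&(0,\frac12)&\LL^2,\ \LL^2,\ 2\LL^3&2\LL^2
\end{array}$$
In each row, the listed values add up to $P\cdot(1+\LL+\dots+\LL^{\kappa-1})$. Hence $(\LL-1)\sum^*c_k=-P$.

For $I_e^*$ we have $\mu=1/2$ and $\delta=6-e$. On the outer circles $M=ek$, and up to constants $\beta=u$ and $\bar\Delta=u^\delta$. Thus
$$\frac{[\Theta]}{\LL-1}=\begin{cases}\frac12\big(M(\LL-1)+\varepsilon(M)(\LL+1)\big)&\text{if }H-k/2\in\Z,\\(2+\varepsilon(\delta+M))\LL&\text{otherwise.}\end{cases}$$
Group the $c_k$ into consecutive pairs, indexed by $i\geq0$, and put $Y=ei(\LL-1)$. The $i$-th pair is $\LL^i$ times the pair in the following table.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
e&(\rho,H)&\text{pair}&P\\ \hline
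\text{all}&(0,0)&4\LL,\quad\LL(Y+e(\LL-1)+\LL+1)&\LL^2+(5-e)\LL\\
\text{all}&(0,\frac12)&\LL\big(Y+\frac{e(\LL-1)+\varepsilon(e)(\LL+1)}2\big),\quad(2+\varepsilon(e))\LL^2&\LL[\mathcal T]\\ \hline
2,4&(\frac12,\frac14)&Y+\frac e2\LL,\quad(2+\frac e2)\LL&2\LL\\
2,4&(\frac12,\frac34)&(2+\frac e2)\LL,\quad\LL(Y+e\LL-\frac e2)&2\LL\\ \hline
3&(\frac13,\frac16)&Y+\LL,\quad3\LL&\LL\\
3&(\frac13,\frac23)&4\LL,\quad\LL(Y+3\LL-1)&3\LL\\
3&(\frac23,\frac13)&Y+2\LL,\quad4\LL&3\LL\\
3&(\frac23,\frac56)&3\LL,\quad\LL(Y+3\LL-2)&\LL
\end{array}$$
For $C$ independent of $i$, we have $(\LL-1)\sum^*_{i\geq0}\LL^i(Y+C)=e\LL-C$. This gives $(\LL-1)\sum^*c_k=-P$ in each row, and Claim 1 follows.

\smallskip
In cases (b) and (c), Definition \ref{def-exc}(3) and Lemma \ref{lem-proj}(1) show that $\bar\Delta'$ vanishes only at points $z$ where $\bar E$ has a fiber $I_a$ with $a\geq2$. So the fiber at $\infty$ is $III^*$, $IV^*$, $I_1^*$ or $I_2^*$. At a point $c\in\Sigma\cap D_z$ defined over $K(dl)$, the tangents at the node of $E_c$ are defined by a square root of $g(c)/f(c)$, which has valuation $2h(\xi)$. So this fiber is split over $K(dl)$ iff $lH\in\Z$. The same holds for $E'$ and $H'$.

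\smallskip
\textit{Claim 2. In case {\rm(b)} we have $\Psi(M')=0$.}

Suppose that $\rho=0$. For a zero $z$ of $\bar\Delta'$, let $k_z$ be the function that equals $k$ on the $k$-th circle towards $z$, equals $-k$ on the $k$-th circle towards $\infty$, and is zero on the other cells. Then $M'$ is a constant plus $\sum_z(\ord_z\bar\Delta')k_z$. By Claim 1, it suffices to show that $\Psi(k_z)=0$.

Let $I_a$ be the fiber of $\bar E$ at $z$. If $H=1/2$, then $a\neq3$. Indeed, for $a=3$ the disc $D_z$ contains a single point of $\Sigma$. This point is defined over $K(d)$, and over it a non-split fiber $I_3$ is paired with a split fiber, contrary to Lemma \ref{lem-proj}(2). So $a$ is even if $H=1/2$. The edge towards $z$ therefore contributes $a\LL(\LL+1)/(\LL-1)$ to $\Psi(k_z)$ if $H=0$, and $4\LL^2/(\LL-1)$ if $H=1/2$. We have to check that
\begin{equation}\label{eq-moment}
(\LL-1)^2\rsum_k k\,c_k=\begin{cases}a\LL(\LL+1)&\text{if }H=0\text{ and }a\geq2,\\4\LL^2&\text{if }H=1/2\text{ and }a\in\{2,4\}.\end{cases}
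\end{equation}
For the rows of the first table, the left hand side equals
$$\frac{(1-\LL)\sum_{k\leq\kappa+1}k\,c_k+(\kappa+1)\LL^\kappa P}{1+\LL+\dots+\LL^{\kappa-1}}.$$
For $III^*$ this is $2\LL(\LL+1)$ if $H=0$ and $4\LL^2$ if $H=1/2$. For $IV^*$ and $H=0$ it is $3\LL(\LL+1)$. For the second table we use
$$\rsum_{i\geq0}\LL^i=\frac{-1}{\LL-1},\qquad\rsum_{i\geq0}i\LL^i=\frac\LL{(\LL-1)^2},\qquad\rsum_{i\geq0}i^2\LL^i=\frac{-\LL(\LL+1)}{(\LL-1)^3}.$$
For $e\in\{1,2\}$ we get $(6-2e)\LL(\LL+1)$ if $H=0$ and $4\LL^2$ if $H=1/2$. Since $a=6-2e$ in these two cases, this proves (\ref{eq-moment}).

If $\rho\neq0$, then $e=2$ and $\rho=1/2$. The function $M'$ is a constant minus $\delta'k$ on the outer circles, and it equals that constant on the inner cell. The same three formulas give $\sum^*k\,c_k=0$ for $H=1/4$ and for $H=3/4$. This proves Claim 2.

\smallskip
\textit{Claim 3. In case {\rm(c)} we have $\Psi([\sqrt{\bar\Delta'}])=0$.}

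If $\rho=1/2$, then $\delta'$ is even, and the double cover is trivial on all the cells involved. It is also trivial if $\bar\Delta'$ is a square. In these cases Claim 1 applies.

So assume that $\rho=0$ and that $\ord_z\bar\Delta'$ is odd for some $z$. Then $\Sigma\cap D_z$ contains a $\sigma^d$-orbit of odd length $l$ over which $S'$ has fibers $I_b$ with $b$ odd. These fibers are non-split over $K(dl)$. By Lemma \ref{lem-proj}(2), we have $H=1/2$ and $\ord_z\bar\Delta\geq3$. So the configuration is $(I_3,I_1,IV^*)$ or $(I_4,I_1,I_1^*)$, and the double cover is given by $\sqrt{u-z}$. As in Claim 1, the disc $D(0,r)$ contributes $\LL[\widetilde{\mathcal T}]$, where $\widetilde{\mathcal T}$ is the normalization of the pull-back of this cover to $\mathcal T$.

For $(I_3,I_1,IV^*)$, the function $u-z$ on the component of degree three of $\mathcal T$ is a cubic polynomial with one double root. So $\widetilde{\mathcal T}$ consists of two affine lines. The covers that occur in $\Theta$ on the outer circles have odd degree, so the $c_k$ do not change. The sum is the same as in Claim 1, and it vanishes.

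For $(I_4,I_1,I_1^*)$, the curve $\widetilde{\mathcal T}$ consists of two affine lines and one $\mathbb G_m$. So the disc contributes $\LL(3\LL-1)$. On the outer circles, $\beta$ and $\bar\Delta$ become squares, and the $i$-th pair of values $c_k$ becomes $(2i+1)(\LL-1)\LL^{i+1}$ and $4\LL^{i+2}$. Hence $(\LL-1)\sum^*c_k=\LL(1-3\LL)$, and the sum vanishes.
\end{proof}

\noindent\textbf{Remark.} The use of projectivity in this proof is essential. For instance, for $(I_1,I_1,II^*)$ and $\rho=H=0$, the left hand side of (\ref{eq-moment}) is $\LL(\LL+1)+(\LL^2+\LL^5)/(1+\LL+\dots+\LL^4)$. So Claim 2 would fail if an irreducible fiber could lie over a common point.

\subsection{Proof of the monodromy property}
\begin{theorem}[Monodromy property for Schoen threefolds]\label{thm-main}
Let $X$ be a Schoen threefold over $K=\C((t))$. There is a finite set $\mathcal A\subset\Q$ with the following properties.
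\begin{enumerate}
\item The motivic zeta function $Z_X(T)$ belongs to the subring
$$\M\left[T,\frac1{1-\LL^aT^b}\right]_{(a,b)\in\Z\times\Z_{>0},\ -a/b\in\mathcal A}$$
of $\M[[T]]$.
\item For each $\alpha\in\mathcal A$, the cyclotomic polynomial $\Phi_{\tau(\alpha)}$ divides the characteristic polynomial of $\sigma$ on $H^3(X\times_KK^a,\Q_\ell)$.
\item If $S$, $S'$ and $X$ are defined by convergent Laurent series, then each $\alpha\in\mathcal A$ is the leading exponent of a period of $\omega$.
\end{enumerate}
In particular, $X$ has the global monodromy property.
\end{theorem}
\begin{proof}
If $E$ and $E'$ are isogenous over $K^a(w)$, let $\mathcal A$ consist of $\alpha_0$ and the values of $\alpha$ at all secondary vertices. Otherwise, let it consist of $\alpha_0$ and the values at the secondary vertices that are not exceptional. Then (1) follows from Proposition \ref{prop-polar}, Theorem \ref{thm-cancel} and Lemma \ref{lem-poles}.

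In the convergent case, the vertices used to define $\mathcal A$ are not exact, by Theorem \ref{thm-exact}. So (2) and (3) follow from Propositions \ref{prop-top} and \ref{prop-period}, because the monodromy is defined over $\Q$.

To prove (2) in general, we approximate. Consider the following data: the surfaces $S$ and $S'$, the resolution $X$, a projective regular model of $X$ with normal crossings, the factorizations of $\Delta$ and $\Delta'$ over some $K(d)$, and an isogeny if there is one. They are described by finitely many elements of $\C[[t]]$, subject to polynomial equations. By Artin approximation \cite{Ar}, there are convergent data of the same kind that agree with them modulo any given power of $t$.

If that power is high enough, then the tree, the functions $h$, $n$, $h'$, $n'$ on it, the reductions at its vertices, and the fiber types at the common points do not change. So the values $\alpha(\xi)$ and the set of exceptional vertices are the same, and condition (R) or (I) is preserved. The logarithmic special fiber of the model does not change either, and it determines the monodromy action on the $\ell$-adic cohomology of the generic fiber \cite{Na}. Thus (2) follows from the convergent case.
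\end{proof}

\subsection{An example with two poles}
Consider the smooth fiber product of
$$y^2=x^3+w(w^5+1)\qquad\text{and}\qquad y^2=x^3+(w-t)(w^5+2).$$
The tree has two vertices: $D(0,0)$, where $\alpha=\alpha_0=0$, and $\xi=D(0,1)$, where $h=h'=1/6$ and $\alpha=2/3$.

For $d$ divisible by $6$, we apply the Poincar\'e polynomial to $C_\xi(d)$ and let its variable tend to $1$. The terms from the disc $D(0,1)$ tend to zero, since each is fibered in elliptic curves. On the edge towards $\infty$, the terms repeat with period $6$ and ratio $\LL^4$. After division by $\LL-1$, the first six tend to $1,5,6,5,1,6$. So the limit of $C_\xi(d)$ is $-24/4=-6$, and $C_\xi(d)\neq0$.

Hence $Z_X(\LL^{-s})$ has exactly two poles, at $s=0$ and $s=-2/3$. The second one corresponds to a period with leading exponent $2/3$ and to monodromy eigenvalues of order three. By \cite{HN2}, this threefold has no equivariant Kulikov model.

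\begin{thebibliography}{99}

\bibitem{Ar} M.~Artin.
\newblock Algebraic approximation of structures over complete local rings.
\newblock {\em Publ. Math. IH\'ES}, 36:23--58, 1969.

\bibitem{Be} V.~G. Berkovich.
\newblock \'Etale cohomology for non-Archimedean analytic spaces.
\newblock {\em Publ. Math. IH\'ES}, 78:5--161, 1993.

\bibitem{Br} J.~Bryan.
\newblock The Donaldson--Thomas partition function of the banana manifold.
\newblock {\em Algebr. Geom.}, 8(2):133--170, 2021.

\bibitem{BSZ} N.~Budur, Q.~Shi and H.~Zuo.
\newblock The monodromy conjecture for remarkable poles.
\newblock {\em Preprint}, arXiv:2611.30999.

\bibitem{DJ} J.~Denef and Ph.~Jacobs.
\newblock On the vanishing of principal value integrals.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 326:1041--1046, 1998.

\bibitem{DL} J.~Denef and F.~Loeser.
\newblock Motivic Igusa zeta functions.
\newblock {\em J. Algebraic Geom.}, 7:505--537, 1998.

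\bibitem{Es} A.~Esterov.
\newblock The monodromy conjecture for high-order poles, and norms of residue antiderivatives.
\newblock {\em Preprint}, arXiv:2610.22111.

\bibitem{HN1} L.~H. Halle and J.~Nicaise.
\newblock Motivic zeta functions of abelian varieties, and the monodromy conjecture.
\newblock {\em Adv. Math.}, 227:610--653, 2011. arXiv:0902.3755.

\bibitem{HN2} L.~H. Halle and J.~Nicaise.
\newblock Motivic zeta functions of degenerating Calabi--Yau varieties.
\newblock {\em Math. Ann.}, 370:1277--1320, 2018.

\bibitem{Ja} A.~Jaspers.
\newblock The monodromy property for K3 surfaces allowing a triple-point-free model.
\newblock Thesis, arXiv:1706.07086.

\bibitem{Lo} F.~Loeser.
\newblock Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein.
\newblock {\em Amer. J. Math.}, 110:1--21, 1988.

\bibitem{LS} F.~Loeser and J.~Sebag.
\newblock Motivic integration on smooth rigid varieties and invariants of degenerations.
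\newblock {\em Duke Math. J.}, 119:315--344, 2003.

\bibitem{LN} L.~Lunardon and J.~Nicaise.
\newblock Birational invariance of motivic zeta functions of $K$-trivial varieties, and obstructions to smooth fillings.
\newblock {\em Preprint}, arXiv:2401.17772.

\bibitem{Mi} R.~Miranda.
\newblock Smooth models for elliptic threefolds.
\newblock In {\em The birational geometry of degenerations}, Progr. Math. 29, pages 85--133. Birkh\"auser, 1983.

\bibitem{MP} R.~Miranda and U.~Persson.
\newblock On extremal rational elliptic surfaces.
\newblock {\em Math. Z.}, 193:537--558, 1986.

\bibitem{Na} C.~Nakayama.
\newblock Nearby cycles for log smooth families.
\newblock {\em Compos. Math.}, 112:45--75, 1998.

\bibitem{NS} J.~Nicaise and J.~Sebag.
\newblock Motivic Serre invariants, ramification, and the analytic Milnor fiber.
\newblock {\em Invent. Math.}, 168:133--173, 2007.

\bibitem{Ov} O.~Overkamp.
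\newblock Degeneration of Kummer surfaces.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 171:65--97, 2021.

\bibitem{Sc} C.~Schoen.
\newblock On fiber products of rational elliptic surfaces with section.
\newblock {\em Math. Z.}, 197:177--199, 1988.

\bibitem{St} J.~Steenbrink.
\newblock Limits of Hodge structures.
\newblock {\em Invent. Math.}, 31:229--257, 1976.

\bibitem{Ta} J.~Tate.
\newblock Algorithm for determining the type of a singular fiber in an elliptic pencil.
\newblock In {\em Modular functions of one variable IV}, Lecture Notes in Math. 476, pages 33--52. Springer, 1975.

\end{thebibliography}
\end{document}
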